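\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
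\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Pol}{Pol}

\title{Galois groups for arbitrary linear difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a shift, a $q$-dilation, or a Mahler operator. We determine exactly which linear differential algebraic groups are differential Galois groups of systems $\sigma(Y)=AY$ with $A\in\GL_n(\mathbb{C}(x))$. Arreche and Singer described these groups for integrable and projectively integrable systems; we make no assumption on the system. As a special case we solve the classical inverse problem for $q$-difference and Mahler systems. We also obtain a hypertranscendence criterion that does not require the Galois group to be reductive.
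\end{abstract}

\maketitle

\section{Introduction}

Hardouin and Singer \cite{HS} attach to a linear difference system
\begin{equation}\label{sys}
\sigma(Y)=AY
\end{equation}
a linear differential algebraic group, its \emph{$\sigma\delta$-Galois group}. This group records the algebraic differential equations satisfied by the solutions, and it is Zariski-dense in the classical $\sigma$-Galois group of \cite{PS}. Hypertranscendence is proved by ruling out small groups, so one would like to know which groups occur at all.

Suppose that $A\in\GL_n(C_0(x))$, where $C_0$ is algebraically closed of characteristic zero, and that $\sigma$ is a shift, a $q$-dilation, or a Mahler operator. Building on a theorem of Sch\"afke and Singer \cite{SS}, Arreche and Singer \cite{AS} listed the groups of integrable systems and described those of projectively integrable systems. They deduced that if the $\sigma$-Galois group has reductive identity component $H^0$, then the $\sigma\delta$-Galois group contains the derived group of $H^0$. This criterion is an ingredient in the theorem of Adamczewski, Dreyfus, and Hardouin \cite{ADH} that a Laurent series solution is rational or hypertranscendental, and in its variant \cite{Dr} for meromorphic solutions. Algorithms for the $\sigma\delta$-Galois groups of second-order equations are given in \cite{Ar,AZ}. For $\sigma$-Galois groups, Feng \cite{Fe} recently proved the conjecture of van der Put and Singer that, for the shift, an algebraic group occurs exactly when its group of components is cyclic. For $q$-dilations there are partial results over $\mathbb{C}$, obtained by analytic methods; see \cite{RS}.

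In this paper we give necessary and sufficient conditions for a group to be the $\sigma\delta$-Galois group of a system \eqref{sys} with $A\in\GL_n(C_0(x))$, for all three operators and every $n$ (Theorem~\ref{main}). Let $C$ be a differentially closed field with constants $C_0$. For the shift, a group $G\subset\GL_n(C)$ occurs if and only if, after conjugation, it is defined over $C_0$ and there is a chain of subgroups
\[1=U_0\subset\dots\subset U_m\subset N\subset G,\]
each normal in the next, with isomorphisms over $C_0$
\[U_i/U_{i-1}\simeq\Ga(C),\qquad N/U_m\simeq H(C),\qquad G/N\simeq\Gm(C_0)^r\times\ZZ/t\ZZ,\]
where $H$ is a connected reductive algebraic group. For a $q$-dilation, $G/N$ is taken from a longer list. For a Mahler operator, the equations of $G$ must in addition be weighted homogeneous. The integrable groups of \cite{AS} all have $N=1$. The groups with $G/N$ finite include the algebraic ones, so we recover Feng's theorem and obtain its $q$-difference and Mahler analogues. As in \cite{AS}, we do not consider coefficients in the larger field $C(x)$.

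Section~\ref{adm-sec} defines the groups in question, which we call admissible. In Section~\ref{arb-sec} we show that every $\sigma\delta$-Galois group is admissible. The proof combines the criterion of \cite{AS} with residue computations in the manner of \cite{HS}, and with an argument about central extensions related to \cite{Mi}. In Section~\ref{rig-sec} we realize every admissible group. Here we follow Feng's strategy of forcing all invariant lines to be constant, and we treat components by equivariance and Galois descent, as Hartmann \cite{Ha} did for differential equations. The main additional task is to find a single rational curve that generates all the prolongations of $N$ at once. Section~\ref{hyp-sec} contains applications and examples.

\section{Admissible groups}\label{adm-sec}

Throughout, $C$ is a differentially closed field of characteristic zero and $C_0=C^\delta$. We work with the three $\sigma\delta$-fields of \cite{AS}; in each of them $k^\sigma=C$.
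\begin{itemize}
\item[case S:] $k=C(x)$, $\sigma(x)=x+1$, and $\delta(x)=1$.
\item[case Q:] $k=C(x)$, $\sigma(x)=qx$ with $q\in C_0^\times$ not a root of unity, and $\delta(x)=x$.
\item[case M:] $k=C(\eta,\{x^{1/j}\}_{j\geq1})$, $\sigma(x^\alpha)=x^{q\alpha}$ and $\sigma(\eta)=q\eta$ with $q\in\ZZ_{\geq2}$, $\delta(x^\alpha)=\alpha\eta x^\alpha$, and $\delta(\eta)=0$.
\end{itemize}
In \cite{AS}, case M is written with $\log x$ in place of $\eta$ and $\delta(\log x)=\log x$. To pass to our form, choose $e\in C^\times$ with $\delta e=e$, put $\eta=e^{-1}\log x$, and replace $\delta$ by $e^{-1}\delta$. This changes neither the Picard-Vessiot rings nor the Galois groups.

Let $F=C_0(x)$ in cases S and Q, and $F=C_0(\{x^{1/j}\})$ in case M. In case M the map $x\mapsto x^j$, $\eta\mapsto j\eta$ is a $\sigma\delta$-automorphism of $k$, so systems over $F$ and over $C_0(x)$ yield the same groups.

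Recall from \cite{HS} that \eqref{sys} has a $\sigma\delta$-Picard-Vessiot ring $k\{Z,1/\det Z\}$, unique up to isomorphism. Its $\sigma\delta$-automorphisms are the maps $Z\mapsto Zg$ with $g$ in a linear differential algebraic group $G\subset\GL_n(C)$. Changing the fundamental matrix $Z$ replaces $G$ by an arbitrary conjugate.

To keep track of fields of definition we use group schemes. Let $G\subset\GL_n(C)$ be a linear differential algebraic group defined over $C_0$, and let $\cO_G$ be the quotient of $C_0\{X,1/\det X\}$ by the equations of $G$. This is a Hopf algebra with a derivation $\delta$. We denote the affine group scheme $\Spec\cO_G$ by the script letter $\cG$, and likewise for other groups. If $R$ is a $\delta$-algebra over $C_0$, a point $g\colon\cO_G\to R$ of $\cG$ is \emph{horizontal} if it commutes with $\delta$. The horizontal points form the group $G(R)$ of matrices over $R$ that satisfy the equations of $G$. Thus $G=G(C)$, which is dense in $\cG_C$, while $G(C_0)$ is a linear algebraic group and a closed subgroup of $\cG$. Closed $C_0$-subgroups of $G$ correspond to $\delta$-stable Hopf ideals, compatibly with normality, quotients, and identity components (cf.\ \cite{Ca}). We call $G$ \emph{finite-dimensional} if $\cG$ is of finite type, that is, if $G$ has differential type $0$.

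The scheme $\cG$ is an extension of the Zariski closure of $G$ by a prounipotent group. It is therefore the semidirect product of its prounipotent radical $R_u(\cG)$ and a reductive algebraic group, called a Levi subgroup \cite{HM}.

The cotangent space $\Omega_G$ of $\cG$ at $1$ is a finitely generated $C_0[\delta]$-module, and exact sequences of groups give exact sequences of cotangent spaces. The dual of $\Omega_G$ is the Lie algebra $\fg$ of $\cG$, and the transpose of $\delta$ is a derivation $\delta_*$ of $\fg$. If $H$ is an algebraic group over $C_0$ with Lie algebra $\fh$, the scheme attached to $H(C)$ is the jet group $JH\colon R\mapsto H(R[[\eps]])$. For this group $\Omega=\fh^*\otimes C_0[\delta]$ and $\delta_*$ is $d/d\eps$ on $\fh[[\eps]]$. Unadorned tensor products are over $C_0$. The tensor product of any $C_0[\delta]$-module with a free one is torsion-free, because $\delta$ raises the degree in the second factor.

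For $g\in\cG(R)$, the map $\delta\circ g-g\circ\delta$ is a tangent vector at $g$. Let $\nabla g\in\Hom(\Omega_G,R)$ be its right translate to $1$. Then $g$ is horizontal exactly when $\nabla g=0$, and
\begin{equation}\label{cocycle}
\nabla(gh)=\nabla g+\Ad(g)\nabla h.
\end{equation}

In the next three definitions all groups and isomorphisms are defined over $C_0$.

\begin{defn}
A group $N$ is \emph{quasi-algebraic} if there is a chain $1=U_0\subset\dots\subset U_m=U\subset N$ of closed subgroups, each normal in the next, such that $U_i/U_{i-1}\simeq\Ga(C)$ and $N/U\simeq H(C)$ for a connected reductive algebraic group $H$.
\end{defn}

\begin{defn}
Let $W=\{a\in C^\times\mid\delta(\delta a/a)=0\}$. A group $E$ is \emph{elementary} if, for some $r\geq0$, $s\in\{0,1\}$, and $t,p\geq1$:
\begin{enumerate}
\item in case S, $E\simeq\Gm(C_0)^r\times\ZZ/t\ZZ$;
\item in case Q, either $E\simeq\Gm(C_0)^r\times\Ga(C_0)^s\times\ZZ/t\ZZ\times\ZZ/p\ZZ$, or $E$ is a central extension $1\to W\to E\to\Gm(C_0)^r\times\ZZ/t\ZZ\times\ZZ/p\ZZ\to1$;
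\item in case M, $E\simeq\Gm(C_0)^r\times\Ga(C_0)^s\times\ZZ/t\ZZ\times\ZZ/p\ZZ$.
\end{enumerate}
\end{defn}

\begin{defn}\label{adm}
A group $G\subset\GL_n(C)$ is \emph{admissible} if it has a quasi-algebraic normal subgroup $N$ such that $E=G/N$ is elementary. In case M we also require integers $d\geq1$ and $w_1,\dots,w_n$ with the following properties.
\begin{enumerate}
\item[(a)] The ideal of $G$ is homogeneous for the grading $\deg\delta^jX_{ab}=dj+w_b-w_a$, and the subalgebra $\cO_E\subset\cO_G$ lies in degree $0$.
\item[(b)] The matrix $\gamma=\diag(\zeta^{w_1},\dots,\zeta^{w_n})$, where $\zeta$ is a primitive $d$-th root of unity, belongs to $G$, and $G/G^0\langle\gamma\rangle$ is cyclic.
\end{enumerate}
\end{defn}

If $N$ is quasi-algebraic, then $N$ is connected and $\Omega_N$ is free. Hence $C\otimes\Omega_N$ has no nonzero finite-dimensional $C[\delta]$-submodule, and $N$ has no nontrivial finite-dimensional quotient, even over $C$. So $N$ is determined by $G$ in Definition~\ref{adm}: it is the smallest closed normal subgroup of $G$, or of $G^0$, with finite-dimensional quotient. When nontrivial, it is the strong identity component of \cite{CS}. Also, $U$ is the largest normal unipotent subgroup of $N$, and so is normal in $G$.

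\begin{lem}\label{unip}
Let $U$ be a unipotent group over $C_0$. If the submodule $\Hom(\cU,\Ga)$ of $\Omega_U$ is torsion-free, then the quotients of the lower central series of $U$ are isomorphic over $C_0$ to powers of $\Ga(C)$.
\end{lem}

\begin{proof}
The exponential identifies the nilpotent group $\cU$ with its Lie algebra, compatibly with $\delta$. The $i$-th quotient therefore has coordinate ring $\mathrm{Sym}(\Phi_i)$, where $\Phi_i$ is a subquotient of $\Omega_U$ and $\Phi_1=\Hom(\cU,\Ga)$. Dualizing the commutator gives $\delta$-linear injections $\Phi_{i+1}\to\Phi_i\otimes\Phi_1$. So every $\Phi_i$ is torsion-free, hence free of finite rank.
\end{proof}

\begin{lem}\label{lift}
Let $1\to N\to G\to E\to1$ be exact over $C_0$, with $N$ quasi-algebraic.
\begin{enumerate}
\item If $N$ is unipotent, then $G(R)\to E(R)$ is surjective for every $\delta$-algebra $R$.
\item The map $G(C_0)\to E(C_0)$ is surjective with connected kernel.
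\item We have $\delta_*(\Lie R_u(\cN))=\fn$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{unip} and induction, for surjectivity we may assume that $N=H(C)$, where either $H$ is a vector group or $R=C_0$. A $JH$-torsor over $R$ is then trivial, being a tower of one $H$-torsor and countably many torsors under vector groups. So a point of $E(R)$ lifts to some $g\in\cG(R)$, and $\nabla g\in\fh\otimes R[[\eps]]$. For $v\in H(R[[\eps]])$ we have $\nabla v=(\delta v-dv/d\eps)v^{-1}$. By \eqref{cocycle}, $vg$ is horizontal when $dv/d\eps=\delta v+v\nabla g$, and this can be solved term by term from $v(0)=1$.

For general $N$, the kernel $N(C_0)$ is an extension of $H(C_0)$ by a unipotent group, so it is connected. Finally, $\delta_*\fu=\fu$ because $\delta$ is injective on $\Omega_U$, and $\delta_*$ maps $(\Lie R_u(\cN))/\fu=\eps\fh[[\eps]]$ onto $\fn/\fu=\fh[[\eps]]$. This gives (3).
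\end{proof}

\section{Arbitrary systems}\label{arb-sec}

In this section we prove that the Galois group of any system \eqref{sys} with $A\in\GL_n(F)$ is conjugate to an admissible group. We use the following result.

\begin{thm}[Arreche and Singer {\cite[Thm.~5.2]{AS}}]\label{ASthm}
In case S, Q, or M, let $A\in\GL_n(C_0(x))$. If the identity component $H^0$ of the $\sigma$-Galois group of \eqref{sys} is reductive, then the $\sigma\delta$-Galois group over $k$ contains $H^{0,der}(C)$, where $H^{0,der}$ is the derived group of $H^0$.
\end{thm}

By \cite[Thm.~8]{Wi}, the system has a $\sigma$-simple $\sigma\delta$-Picard-Vessiot ring with $\sigma$-constants $C_0$ over $F$, or over $F(\eta)$ in case M. Let $R$ be its subring $F\{Z,1/\det Z\}$, or $F[\eta^{\pm1}]\{Z,1/\det Z\}$ in case M. Then $R$ is a union of $\sigma$-Picard-Vessiot rings over $F$. In case M this holds because the $\eta^{-j}\delta^jZ$ satisfy linear systems over $F$ and $F[\eta^{\pm1}]$ is $\sigma$-simple.

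Let $\cP$ be the $\sigma$-Galois group of $R$ over $F$, so that $\Spec R$ is a $\cP$-torsor. The $\sigma\delta$-Galois group $G$ over $k$ is defined over $C_0$, and the coaction $R\to R\otimes\cO_G$, $Z\mapsto Z\otimes X$, commutes with $\delta$ (cf.\ \cite{DH}). We have $\cG=\cP$ in cases S and Q. In case M, $\cG$ is the kernel of the character by which $\cP$ acts on $\eta$.

Divisors will be taken on the affine line in case S, and on the punctured line $\Gm$ in cases Q and M. In case M we use the coordinate $x^{1/j}$ with $j$ sufficiently divisible. On these curves $\sigma$ is \'etale, and
\begin{equation}\label{finite}
\text{a finite set that equals its preimage under $\sigma$ is empty.}
\end{equation}

\emph{Until Theorem~\ref{nec} we assume that $\cP$ is connected.} Let $\Xi$ be its character group. For $\chi\in\Xi$ there is a unit $y_\chi\in R$ on which $\cP$ acts through $\chi$. It is unique up to $F^\times$, and $\sigma(y_\chi)=a_\chi y_\chi$ with $a_\chi\in F^\times$. Let $\Xi_e$ be the subgroup of those $\chi$ for which $\dv a_\chi=\sigma^*D-D$ for some divisor $D$. For $\chi\in\Xi_e$ we normalize $y_\chi$ so that $y_1=1$ and
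\[a_\chi=c_\chi\quad\text{(cases S and M)},\qquad a_\chi=c_\chi x^{j(\chi)}\quad\text{(case Q)},\]
with $c_\chi\in C_0^\times$ and $j(\chi)\in\ZZ$. In case M this uses $x^{(q-1)\alpha}=\sigma(x^\alpha)/x^\alpha$.

If $m\dv a_\chi=\sigma^*D-D$ with $m\geq1$, then \eqref{finite}, applied to the support of $D$ modulo $m$, shows that $m$ divides $D$. Hence $\Xi/\Xi_e$ is torsion-free. Let $\chi_1,\dots,\chi_r\in\Xi$ represent a basis of it, and put $a_i=a_{\chi_i}$. Applying $\QQ$-linear forms on $C_0$ and clearing denominators, we see that for $c_i\in C_0$ and a divisor $D$ with coefficients in $C_0$,
\begin{equation}\label{indep}
\textstyle\sum c_i\dv a_i=\sigma^*D-D\quad\Longrightarrow\quad c_1=\dots=c_r=0.
\end{equation}

In cases Q and M, if $R$ contains a solution of $\sigma(\ell)=\ell+1$, fix one; $\cP$ acts on it through a nontrivial additive character. If there is none, and always in case S, the symbol $\ell$ is to be omitted below. Put
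\[R_e=\bigoplus_{\chi\in\Xi_e}F[\ell]\,y_\chi,\]
and let $\cN$ be the intersection of the kernels of the $\chi\in\Xi_e$ and of the character given by $\ell$.

\begin{lem}\label{Re}
The group $\cP/\cN$ is commutative and of finite type, and $R^{\cN}=R_e$. The group $\cN$ is connected and corresponds to a closed normal $C_0$-subgroup $N$ of $G$.
\end{lem}

\begin{proof}
The quotient $\cP/\cN$ is the torus with character group $\Xi_e$, times $\Ga$ if $\ell$ is present, and its Picard-Vessiot ring is $R_e$. A connected group isogenous to it is a product of the same kind. As $\Xi/\Xi_e$ is torsion-free, it follows that $\cN=\cN^0$.

The elements $\delta\ell$ and $\delta y_\chi/y_\chi-j(\chi)\ell$ are fixed by $\sigma$, so they lie in $C_0$. Here $j(\chi)=0$ outside case Q, and $\ell$ exists as soon as some $j(\chi)\neq0$. In case M we have $\eta\in R_e$. So $R_e$ is $\delta$-stable, and $\cN$ is a $\delta$-stable subgroup of $\cG$.
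\end{proof}

Consider the $C_0[\delta]$-module $\cH=R_e/\bigl((\sigma-1)R_e+C_0\bigr)$, and let $e_i\in\cH$ be the class of $\delta a_i/a_i$.

\begin{lem}\label{res}
The $e_i$ are independent over $C_0[\delta]$, and $\cH/\sum C_0[\delta]e_i$ is torsion-free.
\end{lem}

\begin{proof}
We show that for $b\in\cH$ and $\kappa,c_i\in C_0$,
\begin{equation}\label{claim}
\textstyle(\delta-\kappa)b=\sum c_ie_i\quad\Longrightarrow\quad b=0\text{ and all }c_i=0.
\end{equation}
This suffices. Indeed, if $(\delta-\kappa)b=\sum Q_i(\delta)e_i$, then division with remainder and \eqref{claim} show that $\delta-\kappa$ divides every $Q_i$ and that $b\in\sum C_0[\delta]e_i$. Taking $b=0$ and varying $\kappa$ gives independence.

\emph{Cases S and Q.} Let $\Lambda=\bigoplus C_0[x]y_\chi$ in case S, and $\Lambda=\bigoplus C_0[x^{\pm1},\ell]y_\chi$ in case Q. Then $R_e/\Lambda=\bigoplus_p\Pol_p$, where $\Pol_p$ consists of the polar parts at the point $p$. Since $\sigma$ permutes these summands freely, there is an exact sequence
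\[0\to\Lambda/\bigl((\sigma-1)\Lambda+C_0\bigr)\to\cH\to\bigoplus_p\Pol_p\to0,\]
where $p$ now runs over representatives of the orbits. The derivation raises the order of a pole by exactly one, and the $e_i$ have simple poles. So in \eqref{claim} the image of $b$ on the right vanishes, and $\sum c_i\dv a_i$ sums to zero on each orbit. By \eqref{indep}, all $c_i=0$.

It remains to see that the module on the left is torsion-free. In case S it is zero. In case Q, a character with $j(\chi)=0$ contributes zero: $\sigma-1$ is bijective on $x^mC_0[\ell]y_\chi$ unless $x^my_\chi\in C_0$, and then $C_0$ spans the cokernel. If $j=j(\chi)\neq0$, then $\sigma$ maps $x^mC_0[\ell]y_\chi$ bijectively onto $x^{m+j}C_0[\ell]y_\chi$. The contribution of $\chi$ is then $\bigoplus_{0\leq m<|j|}x^mC_0[\ell]y_\chi$, on which $\delta$ raises the degree in $\ell$ by exactly one.

\emph{Case M.} A character $\chi\in\Xi_e$ is determined by $c=c_\chi$. Write $y_c$ for $y_\chi$, normalized so that $y_{qc}=\eta y_c$. Then
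\[\cH=\bigoplus_c\cH_c,\qquad\cH_c=F[\ell]/\bigl((c\sigma-1)F[\ell]+C_0[\ell]\bigr).\]
Let $\partial=x\,d/dx$ act on $F[\ell]$ through the coefficients. The operator $\delta-\kappa$ is the sum of the maps $\partial\colon\cH_c\to\cH_{qc}$ and of maps that preserve each $\cH_c$. Moreover $e_i\in\cH_q$ is the class of $\partial a_i/a_i$. If $b\neq0$, choose $c$ with $b_c\neq0$ and $b_{qc}=0$, and take the component of \eqref{claim} in $\cH_{qc}$. If $b=0$, take $c=1$. We are reduced to the following assertion. Suppose that
\[\textstyle\sum c_i\,\partial a_i/a_i=\partial b+(qc\sigma-1)f+f_0,\qquad b,f\in F[\ell],\quad f_0\in C_0[\ell],\]
where either $c=1$ or all $c_i=0$. Then all $c_i=0$ and $b=0$ in $\cH_c$.

Multiply by $dx/x$ and take residues on $\Gm$. This gives $\sum c_i\dv a_i=c\sigma^*D-D$, where $D$ is the residue divisor of $f\,dx/x$. It has coefficients in $C_0[\ell]$, on which $\sigma^*$ acts by $\ell\mapsto\ell+1$. Applying \eqref{finite} to the leading coefficient in $\ell$ shows that $D$ has coefficients in $C_0$. Then all $c_i=0$ by \eqref{indep}, and $D=0$ by \eqref{finite}. Hence $f\in\partial f'+C_0[\ell]$ for some $f'\in F[\ell]$, and $\partial\bigl(b-(c\sigma-1)f'\bigr)\in C_0[\ell]$. An element of $F$ with constant derivative is constant, so $b-(c\sigma-1)f'\in C_0[\ell]$.
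\end{proof}

\begin{prop}\label{Nqa}
The group $N$ is quasi-algebraic.
\end{prop}

\begin{proof}
Let $\varphi\in\Hom(\cN,\Ga)$. The $\cN$-torsor $\Spec R\to\Spec R_e$ and $\varphi$ define a $\Ga$-torsor over an affine scheme, which is trivial. So there is an $f\in R$, unique modulo $R_e$, with $g(f)=f+\varphi(g)$ for all points $g$ of $\cN$. Sending $\varphi$ to the class of $\sigma f-f$ defines a $C_0[\delta]$-linear map $\Hom(\cN,\Ga)\to\cH$. It is injective, because every $f'\in R$ with $\sigma f'-f'\in C_0$ lies in $R_e$. It sends $\varphi_i=\delta\chi_i/\chi_i$ to $e_i$. By Lemma~\ref{res},
\begin{equation}\label{sat}
\text{the $\varphi_i$ are independent, and $\Hom(\cN,\Ga)/\textstyle\sum C_0[\delta]\varphi_i$ is torsion-free.}
\end{equation}

Let $H=\cN/R_u(\cN)$. This is a connected normal subgroup of $L=\cP/R_u(\cP)$ containing $L^{der}$, and the $\chi_i$ restrict to a basis of its character group tensored with $\QQ$. The projection $\cN\to H$ prolongs to a homomorphism $\cN\to JH$ compatible with $\delta$, whose kernel $\cU$ is prounipotent.

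We claim that $N\to H(C)$ is surjective. A faithful representation of $L$ gives a system over $F$ whose $\sigma\delta$-Galois group is the image of $G$ in $L(C)$. By Theorem~\ref{ASthm} this image contains the perfect group $L^{der}(C)$. As $G/N$ is commutative, the image of $N$ contains $L^{der}(C)=H^{der}(C)$ too. The jet group of the torus $H/H^{der}$ is the product of this torus and a pro-vector group with coordinates $\delta^j\varphi_i$. The group $\cN$ maps onto the first factor, and onto the second by \eqref{sat}, hence onto the product. The claim follows.

By Lemma~\ref{unip}, it remains to show that any $\varphi\in\Hom(\cU,\Ga)$ killed by a nonzero $P\in C_0[\delta]$ is zero. We regard $\varphi$ as an element of $H^1(\fu)$, using continuous Lie algebra cohomology. The action of $\fn/\fu=\fh[[\eps]]$ on $H^1(\fu)$ is given by a $\delta$-linear map $H^1(\fu)\to H^1(\fu)\otimes\Omega_{H(C)}$. Its target is torsion-free, so $\varphi$ is invariant. Now consider the $\delta$-linear Hochschild--Serre sequence
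\[H^1(\fn)\to H^1(\fu)^{\fn}\to H^2(\fh[[\eps]]).\]

For a simple Lie algebra $\mathfrak{s}$ we have $H^1(\mathfrak{s}[[\eps]])=H^2(\mathfrak{s}[[\eps]])=0$. This is well known (cf.\ \cite{KL}), and we recall the argument for $H^2$. Each class contains an $\mathfrak{s}$-invariant cocycle, which is the Killing form times an alternating form $\psi$ on $C_0[[\eps]]$ satisfying $\psi(f,gh)=\psi(fg,h)+\psi(fh,g)$. Then $\psi(1,\cdot)=0$ and $\psi(\eps^a,\eps^b)=b\,\psi(\eps^{a+b-1},\eps)$. Taking $a=0$ shows that $\psi=0$.

By the K\"unneth formula, $H^2(\fh[[\eps]])=\bigwedge^2(\mathfrak{z}^*\otimes C_0[\delta])$, where $\mathfrak{z}$ is the center of $\fh$. This module is torsion-free, so $\varphi$ extends to a character $\tilde\varphi$ of $\fn$. After subtracting a character of $\fh$, we may assume that $\tilde\varphi$ vanishes on the Lie algebra of a Levi subgroup of $\cN$. It then integrates to an element of $\Hom(\cN,\Ga)$. Since $P\tilde\varphi$ vanishes on $\cU$, it lies in $\Hom(JH,\Ga)=\sum C_0[\delta]\varphi_i$. By \eqref{sat} so does $\tilde\varphi$, and therefore $\varphi=0$.
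\end{proof}

We now drop the assumption that $\cP$ is connected.

\begin{thm}\label{nec}
In case S, Q, or M, the $\sigma\delta$-Galois group over $k$ of a system \eqref{sys} with $A\in\GL_n(F)$ is conjugate to an admissible group.
\end{thm}

\begin{proof}
In case M we first adjust the derivation. By the Levi decomposition there is a cocharacter $\omega\colon\Gm\to\cP$ for which $\eta$ has some weight $d\geq1$. It grades $R$, and $\sigma$ preserves the grading. The homogeneous component of $\delta$ of degree $d$ is a derivation that commutes with $\sigma$ and agrees with $\delta$ on $F[\eta^{\pm1}]$. For either derivation, $Z$ and its first $j$ derivatives form a fundamental matrix of the same prolonged system, so they generate the same subring of $R$. We may therefore replace $\delta$ by this component. By the uniqueness of $\sigma\delta$-Picard-Vessiot rings over $k$, this changes $G$ only by conjugation.

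In all cases, $R=R_0\oplus\dots\oplus R_{m-1}$, where the $R_i$ are $\delta$-stable domains permuted cyclically by $\sigma$ \cite[Lem.~6.8]{HS}. The algebraic closure $F'$ of $F$ in $R_0$ is finite over $F$ and stable under $\sigma^m$. The corresponding cover is isomorphic to its pullback under $\sigma^m$, so by \eqref{finite} it is unramified over the affine line in case S, and over $\Gm$ in cases Q and M. Thus $F'=F$ in cases S and M, and $F'=C_0(x^{1/j})$ in case Q. The group of $R_0$ over $(F',\sigma^m)$ is $\cP^0$. After rescaling $x$ and $\delta$ if necessary, the preceding results apply to $R_0$. They give a subring $R_e\subset R_0$ and a quasi-algebraic group $N\subset G^0$ with
\[R^{\cN}=R_e\oplus\sigma(R_e)\oplus\dots\oplus\sigma^{m-1}(R_e).\]
As $N$ is the smallest closed normal subgroup of $G^0$ with finite-dimensional quotient, it is normal in $G$. We must identify $E=G/N$.

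\emph{Cases S and M.} Let $\cD\subset R$ be the $C_0$-span of the eigenvectors of $\sigma$ in case S, and of the generalized eigenvectors in case M. It is a subalgebra stable under $\cP$ and $\delta$. It is unchanged if we use $\sigma^m$ instead of $\sigma$, and its component in $R_0$ is $\bigoplus_{\chi\in\Xi_e}C_0[\ell]y_\chi$. Hence $R^{\cN}=F\otimes\cD$, and $\cN$ is normal in $\cP$.

The automorphism $g=\mathrm{id}\otimes\sigma$ of $F\otimes\cD$ commutes with $\sigma$, and its fixed ring is $F$. By the Galois correspondence it generates a dense subgroup of $\cP/\cN$. It is semisimple in case S. So $\cP/\cN\simeq\Gm^r\times\Ga^s\times\ZZ/t\ZZ$ with $s\leq1$, and $s=0$ in case S \cite[Lem.~2.2]{AS}. On $\cD$ the derivation commutes with $g$, and hence with all of $\cP/\cN$. The subgroup $\cE$ also fixes $F$ and $\delta(F)$ pointwise, so all its $C_0$-points commute with $\delta$ on $R^{\cN}$. Thus $\delta=0$ on $\cO_E$. This finishes case S.

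In case M, choose $Z$ so that its $b$-th column is homogeneous of some degree $w_b$. Conjugation by $\omega$ grades $\cO_G$, with $\deg X_{ab}=w_b-w_a$. The derivation has degree $d$ on $\cO_G$, because it has degree $d$ on $R$ and commutes with the coaction. Since $\cP/\cN$ is commutative, $\cO_E$ has degree $0$. This is (a). The element $\gamma=\omega(\zeta)$ fixes $\eta$ and commutes with $\delta$, so it lies in $G$. As $\cP^0=\cG^0\omega(\Gm)$ and $\cG\cap\omega(\Gm)=\langle\gamma\rangle$, the group $G/G^0\langle\gamma\rangle\simeq\cP/\cP^0$ is cyclic. This is (b). In particular the subgroup $\cE$ of $\cP/\cN$ has a component group with two generators, so $E$ is elementary.

\emph{Case Q.} Let $R'$ be the $F$-algebra generated by the eigenvectors of $\sigma$ in $R$. Its Galois group is diagonalizable, and its character group is a finitely generated subgroup of $C_0^\times/q^{\ZZ}$. The torsion subgroup of $C_0^\times/q^\ZZ$ is $(\QQ/\ZZ)^2$, and every eigenvector $y$ has $\delta y/y\in C_0$. So $R'$ defines a quotient $E'\simeq\Gm(C_0)^r\times\ZZ/t\ZZ\times\ZZ/p\ZZ$ of $G$. The component of $R'$ in $R_0$ is spanned over $F'$ by the $y_\chi$ with $j(\chi)=0$. If $\ell$ exists in $R_0$, then $m\ell$ is the component in $R_0$ of a solution of $\sigma(y)=y+1$ in $R$, which defines a homomorphism $E\to\Ga(C_0)$.

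If all $j(\chi)$ vanish, we conclude that $E\simeq E'\times\Ga(C_0)^s$ with $s\leq1$. Otherwise let $j=j(\chi)$ generate the group of these integers. The kernel of $\cE\to\cE'$ is $\Gm\times\Ga$, acting by $y_\chi\mapsto ay_\chi$ and $\ell\mapsto\ell+b$. Since $\delta y_\chi/y_\chi-j\ell$ and $\delta\ell$ are constants, $\delta a/a=jb$ and $\delta b=0$. So the kernel of $E\to E'$ is $W$. Conjugation by an element of $E$ fixes $b$, which extends to an additive character of $E$, and sends $a$ to $a^{\pm1}$. The relation $\delta a/a=jb$ forces the sign to be $+$, so $W$ is central.
\end{proof}

\section{Rigid systems}\label{rig-sec}

We now realize a given admissible group by a matrix $A_0B$, where $A_0$ accounts for $E$ and $B$ accounts for $N$. Only in case Q does the construction of $A_0$ take some work. The commutation relation below is familiar from the Galois groups of pure $q$-difference modules \cite{PR}.

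\begin{lem}\label{A0}
Let $G$ be admissible in case Q. There are $d\geq1$, a primitive $d$-th root of unity $\zeta$, semisimple elements $\gamma,h\in G(C_0)$, a cocharacter $\mu$ of $G(C_0)$, and a unipotent $u\in\cG(C_0)$ with the following properties.
\begin{enumerate}
\item We have $\gamma^d=1$ and $\gamma^{-1}h\gamma=\mu(\zeta)h$. Both $\mu$ and $u$ commute with $\gamma$ and $h$, and with each other.
\item The images of $\gamma,h,u$ generate a dense subgroup of $\cE$. The eigenvalues of $h$ generate a group that meets $q^\ZZ$ trivially.
\item If $z=x^{1/d}$, the point $A_0=\mu(z)hu$ is horizontal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_W$ be the torus $\Gm$ of the scheme $\Gm\times\Ga$ attached to $W\subset E$, or the trivial group if $E$ is of the first kind in the list. We have $\cE=L_E\times\Ga^s$, where $s\leq1$, $L_E$ is reductive, $T_W$ is central, and $L_E/T_W$ is diagonalizable. The group $\Pi=L_E/L_E^0$ is abelian with two generators. It acts trivially on $T_W$ and on $L_E^0/T_W$, hence on the torus $L_E^0$. So $\cE^0$ is central. By \eqref{cocycle}, $\nabla$ is then a homomorphism from $\cE$ to a vector group. It vanishes on $L_E$, so $L_E\subset E(C_0)$.

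By Lemma~\ref{lift}(2), a Levi subgroup $L$ of $G(C_0)$ maps onto $L_E$ with connected kernel. Let $T$ be a maximal torus of $L$, and let $L_1$ be the joint normalizer of $T$ and of a Borel subgroup containing $T$. Then $L_1/T=\Pi$, and $T\to L_E^0$ is surjective with connected kernel. So the preimage $T'\subset T$ of $T_W$ is a torus. For a torus $S$ with an action of $\Pi$, let $S_+$ be the identity component of the fixed points. Then $S=S_+[\Pi,S]$, and the two factors have finite intersection. In particular $T_+$ maps onto $L_E^0$, and $T'_+$ maps onto $T_W$.

Choose $\gamma,h\in L_1$ whose images generate $\Pi$. Then $c=\gamma^{-1}h\gamma h^{-1}\in T'$. Multiplying $\gamma$ and $h$ by elements of $T'$ changes $c$ by an arbitrary element of $[\Pi,T']$, so we may assume that $c\in T'_+$. Then $c$ is central in $L_1$. For $m=|\Pi|$ we get $c^m=\gamma^{-m}h\gamma^mh^{-1}\in[\Pi,T]\cap T_+$, so $c$ has finite order. It follows that suitable powers of $\gamma$ and $h$ lie in $T_+$. Multiplying by elements of the divisible central group $T_+$, we give $\gamma$ and $h$ finite order without changing $c$.

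Choose $d$ with $\gamma^d=c^d=1$, and a cocharacter $\mu$ of $T'_+$ with $\mu(\zeta)=c$. By adding $d$ times another cocharacter, we arrange that $\mu$ maps onto $T_W$. Now multiply $h$ by an element of $T_+$ whose coordinates, together with $q$, are multiplicatively independent. Then $\gamma$ and $h$ generate a dense subgroup of the reductive group $\Delta=\langle\gamma,h,T_+\rangle$, which maps onto $L_E$.

Let $\dot\mu=d\mu(1)\in\fg$. There is a vector $\bar\nu$ spanning $\Lie R_u(\cE)$ such that $\delta_*\bar\nu$ is the image of $\dot\mu/d$. If $T_W=1$, this is because both are zero. For $W$ it follows from the equations $\delta a=ab$, $\delta b=0$. By Lemma~\ref{lift}(3), $\bar\nu$ lifts to some $\nu\in\Lie R_u(\cG)$ with $\delta_*\nu=\dot\mu/d$. The group $\Delta\subset G(C_0)$ commutes with $\delta_*$ and fixes $\dot\mu$ and $\bar\nu$, so by averaging we may take $\nu$ fixed by $\Delta$. Put $u=\exp\nu$. Then (1) and (2) hold.

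Since $[\nu,\dot\mu]=0$, integrating \eqref{cocycle} along $\exp(s\nu)$ gives $\nabla u=-\delta_*\nu=-\dot\mu/d$. Also $\nabla h=0$ and $\nabla\mu(z)=\dot\mu/d$. So $\nabla A_0=0$ by \eqref{cocycle}.
\end{proof}

We fix some notation. In case Q, let $z=x^{1/d}$ and $\sigma(z)=q_1z$ with $q_1^d=q$, and let $\tau$ be the automorphism $z\mapsto\zeta z$. In cases S and M let $z=x$. Let $\partial$ be the derivation $\delta$ of $C_0(z)$ in cases S and Q, and $x\,d/dx$ in case M. Let $K=C(z)$ in cases S and Q, and $K=C(\{x^{1/j}\})$ in case M.

In case S, choose $\alpha\in C_0\setminus\QQ$, and put $p_j=j\alpha$ and $\Sigma=\{p_j\mid j\in\ZZ\}$. In cases Q and M we will be given a finitely generated group $\Gamma\subset C_0^\times$. Choose $\alpha,\beta\in C_0^\times$ multiplicatively independent modulo $\Gamma q^\ZZ$, put $p_j=\alpha\beta^j$, and let $\Sigma$ consist of all products of a $p_j$ and a root of unity.

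Let $\cR\subset C_0(z)$ be the ring of functions whose poles on the projective line lie in $\Sigma$. Let $I\subset\cR$ be the ideal of functions that vanish doubly at $\infty$ in case S, and at both $0$ and $\infty$ in cases Q and M. Both $\cR$ and $I$ are stable under $\partial$, and under $\tau$ in case Q.

Case S of the next lemma is due to Feng \cite[Thm.~2.5]{Fe}. We include its proof, on which the other two are modeled.

\begin{lem}\label{rigid}
Let $B\in\GL_m(\cR)$ with $B\equiv1\bmod I$, and let $A_0$ be an invertible matrix of the following form.
\begin{enumerate}
\item In case S, $A_0$ is constant and semisimple.
\item In case Q, $A_0$ is block diagonal with blocks $z^jA_j$, for distinct integers $j$. The $A_j$ are constant with eigenvalues in $\Gamma$, and $\Gamma\cap q^\ZZ=1$.
\item In case M, $A_0$ is constant with eigenvalues in $\Gamma$.
\end{enumerate}
If $0\neq v\in K^m$ and $A_0Bv=a\,\sigma(v)$ with $a\in K$, then $v$ is proportional to a vector in $C^m$, and this vector is an eigenvector of both $A_0$ and $B$.
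\end{lem}

\begin{proof}
Scale $v$ so that its entries are coprime polynomials in $z$, or in some $y=x^{1/j}$ in case M. Let $e$ be the degree of $v$. The entries of $\sigma(v)$ are coprime as well. So $a$ has no finite zero or pole at a point where $A_0B$ is regular and invertible.

(1) We have $a=c(1+a_1x^{-1}+\cdots)$ with $a_1\in\ZZ\alpha$. Write $v=x^e(v_0+v_1x^{-1}+\cdots)$. Comparing two coefficients at $\infty$ gives $A_0v_0=cv_0$ and $(A_0-c)v_1=c(e+a_1)v_0$. Since $A_0$ is semisimple, $e+a_1=0$. So $e\in\ZZ\cap\ZZ\alpha=0$.

(2) We have $a=cz^i\prod_{p\in\Sigma}(z-p)^{m_p}$. Compare lowest terms at $0$ in a block in which $v(0)$ has a nonzero component. This shows that the block has $j=i$, and that $c\prod(-p)^{m_p}\in\Gamma$. The same comparison at $\infty$ gives $cq_1^e\in\Gamma$. Dividing and raising to a suitable power, we get $e=0$ from the choice of $\Sigma$ and the hypothesis on $\Gamma$. The comparison at $0$ now shows that $v$ lies in a single block and is an eigenvector of $A_0$.

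(3) We have $a=c\prod(y-p)^{m_p}$, where $p^j\in\Sigma$. Comparison at $0$ and $\infty$ gives $c\prod(-p)^{m_p}\in\Gamma$, $c\in\Gamma$, and $e=qe+\sum m_p$. Raising $\prod(-p)^{m_p}\in\Gamma$ to a suitable power and reading off the exponent of $\alpha$, we get $\sum m_p=0$. So $e=0$.

In (1) and (3), evaluation at $\infty$ shows that $v$ is an eigenvector of $A_0$. In all cases it is then an eigenvector of $B$.
\end{proof}

\begin{prop}\label{curve}
Let $G$ be admissible. There is a point $B\in N(\cR)$, horizontal for $\partial$, such that $B\equiv1\bmod I$ and the values $B(c)$, $c\in C_0\setminus\Sigma$, generate a dense subgroup of $\cN$. In case Q we may also require $\tau(B)=\gamma^{-1}B\gamma$, with $\gamma$ as in Lemma~\ref{A0}.
\end{prop}

\begin{proof}
In case Q let $\tilde\tau$ be the automorphism $B\mapsto\gamma\tau(B)\gamma^{-1}$ of $N(\cR)$, which has finite order. In the other cases, take $\tau$, $\gamma$, and $\tilde\tau$ to be trivial in this proof.

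For $B\in N(\cR)$, let $\ld B\colon\Omega_N\to\cR$ be the right translate to $1$ of the tangent vector $\partial\circ B$. This tangent vector is a horizontal point over the dual numbers, so $\ld B$ is $C_0[\delta]$-linear, with $\delta$ acting on $\cR$ as $\partial$. We have $\ld(BB')=\ld B+\Ad(B)\ld B'$. If the values of $B$ lie in a closed subgroup of $\cN$, then $\ld B$ factors through the cotangent space of that subgroup. As $\cN$ is connected, it suffices to find a $\tilde\tau$-fixed $B\equiv1\bmod I$ with $\ld B$ injective. We detect injectivity on polar parts. The polar parts at a point of $\Sigma$ form a free $C_0[\delta]$-module of rank one, generated by a simple pole.

Write $N/U=H(C)$. The automorphism of $H$ induced by $\gamma$ has finite order, so it preserves a Borel subgroup and a maximal torus $T$ in it \cite[Thm.~7.5]{St}. It then preserves the opposite Borel subgroup too. Let $V_+,V_-\subset N$ be the preimages of the $C$-points of the two unipotent radicals. They are unipotent and $\gamma$-stable, and the modules $\Omega_{V_\pm}$ are free.

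\emph{The torus.} Let $\lambda_1,\dots,\lambda_r$ be a basis of the cocharacters of $T$, and put
\[f_i=(z-p_{3i-1})(z-p_{3i+1})/(z-p_{3i})^2.\]
Then $f_i^{\pm1}\in1+I$. Let $\bar\theta\in T(\cR)$ be the product of the $\tilde\tau$-conjugates of $\prod\lambda_i(f_i)$. At $p_{3i}$, the function $\partial\bar\theta\cdot\bar\theta^{-1}$ has a simple pole whose residue is a nonzero multiple of $\lambda_i$.

By Lemma~\ref{lift}(1), $\bar\theta$ lifts to a point $\theta\in N(C_0+I)$. Multiplying by an element of $U(C_0)$, we may assume that $\theta\equiv1\bmod I$. Such lifts form a torsor under $\exp\Hom_{C_0[\delta]}(\Omega_U,I)$. This group has a finite $\tilde\tau$-stable central series whose quotients are $\QQ$-vector spaces, so it has trivial $H^1$ for the finite group $\langle\tilde\tau\rangle$. Hence we may take $\theta$ fixed by $\tilde\tau$. Let $\Sigma_0$ be the finite set of poles of $\theta^{\pm1}$.

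\emph{The unipotent groups.} Let $V$ be $V_+$ or $V_-$; it is normalized by $\theta$. We claim that there is a $\tilde\tau$-fixed $b\in\Hom_{C_0[\delta]}(\Omega_V,I)\simeq I^m$, with poles avoiding any given finite set that contains $\Sigma_0$, for which
\begin{equation}\label{polar}
\Omega_V\ni\phi\longmapsto\text{the polar parts of }\bigl(\Ad(\theta)\partial b\bigr)(\phi)\text{ at the poles of }b
\end{equation}
is injective. Start with $b=0$, and suppose that $\phi\neq0$ lies in the kernel of \eqref{polar}. Pick $p\in\Sigma$ whose $\tau$-orbit avoids the given set and the poles of $b$. The map $\Ad(\theta)$ is an invertible matrix of linear differential operators. So $b'\mapsto(\Ad(\theta)\partial b')(\phi)$ is a nonzero row of linear differential operators with rational coefficients. A nonzero such operator sends every function with a pole of sufficiently high order at $p$ to a function with a pole at $p$, as one sees from its indicial polynomial. Hence there is a $b'\in I^m$, with $p$ as its only pole, such that $(\Ad(\theta)\partial b')(\phi)$ has a pole at $p$. Add to $b$ the sum of the $\tilde\tau$-conjugates of $b'$. This preserves the earlier polar parts and removes $\phi$ from the kernel. The target of \eqref{polar} is torsion-free, so the rank of the kernel drops. The claim follows by induction.

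Choose such $b_+$ and $b_-$, with sets of poles $\Sigma_+$ and $\Sigma_-$ disjoint from each other and from $\Sigma_0$. For $s\in C_0$ put
\[B_s=\theta\exp(sb_+)\exp(sb_-).\]
This point is horizontal, fixed by $\tilde\tau$, and congruent to $1$ modulo $I$. Its logarithmic derivative is polynomial in $s$, and
\[\ld B_s=\ld\theta+s\Ad(\theta)(\partial b_++\partial b_-)+O(s^2).\]
Let $\pi_s$ send $\phi\in\Omega_N$ to the polar parts of $(\ld B_s)(\phi)$ on $\Sigma_0$, together with its polar parts on $\Sigma_+\cup\Sigma_-$ divided by $s$. This map of free $C_0[\delta]$-modules is given by a matrix with entries in $C_0[\delta,s]$.

Suppose that $\pi_0(\phi)=0$. By \eqref{polar}, $\phi$ vanishes on the Lie algebras of $V_+$ and $V_-$. Hence $\phi\in(\Lie T)^*\otimes C_0[\delta]\subset\Omega_{H(C)}$. The polar part at $p_{3i}$ now shows that $\langle\phi,\lambda_i\rangle=0$ for each $i$, so $\phi=0$. Thus $\pi_0$ is injective, and some maximal minor of $\pi_s$ is a nonzero polynomial. For all but finitely many $s$, the maps $\pi_s$ and $\ld B_s$ are therefore injective.
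\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
In case S, Q, or M, let $G\subset\GL_n(C)$ be a linear differential algebraic group. Then $G$ is the $\sigma\delta$-Galois group over $k$ of a system
\[\sigma(Y)=AY,\qquad A\in\GL_n(C_0(x)),\]
for a suitable fundamental matrix, if and only if $G$ is conjugate in $\GL_n(C)$ to an admissible group.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{nec}. Let $G$ be admissible. We first define a group scheme $\cP\supset\cG$, a point $A_0\in\cP(K)$, and an element $g_0\in\cP(C_0)$.

In case S, let $\cP=\cG$ and $g_0=\gamma=1$. Choose a generator of a dense subgroup of $E$, lift it to $G(C_0)$ by Lemma~\ref{lift}(2), and let $A_0$ be the semisimple part of the lift.

In case Q, let $\cP=\cG$, take $A_0=\mu(z)hu$ and $\gamma$ from Lemma~\ref{A0}, and put $g_0=\gamma^{-1}$. Let $\Gamma$ be generated by the eigenvalues of $h$.

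In case M, the grading in Definition~\ref{adm} defines a semidirect product $\cP=\omega(\Gm)\ltimes\cG$, in which $f(\omega(c)^{-1}g\,\omega(c))=c^{\deg f}f(g)$ for homogeneous $f\in\cO_G$. The matrix representation of $\cG$ extends to $\cP$ by $\omega(c)\mapsto\diag(c^{w_a})$. The element $g_0=\omega(\zeta)\gamma^{-1}$ is central, and $\cP/\cN=\Gm\times\cE$. Fix $q_1$ with $q_1^d=q$. Choose an element of $E$ whose torus coordinates, together with $q$, are multiplicatively independent, whose $\Ga$-coordinate (if any) is $1$, and which generates $E/E^0\langle\gamma\rangle$. Lift it to $g\in G(C_0)$ and put $A_0=\omega(q_1)g$. The closed subgroup of $\Gm\times\cE$ generated by $A_0$ contains $\Gm\times\cE^0$, so $A_0$ and $g_0$ generate a dense subgroup of $\cP/\cN$. Let $\Gamma$ be generated by the eigenvalues of $A_0$ in a faithful representation of $\cP/R_u(\cP)$.

In each case, $\rho(A_0)$ has the form required in Lemma~\ref{rigid}, for every finite-dimensional representation $\rho$ of $\cP$. Take $B$ from Proposition~\ref{curve} and put $A=A_0B\in\cP(K)$. Let $\mathbf{Y}$ be the generic point of $\cP$. Define automorphisms of $S=K\otimes\cO(\cP)$ by
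\[\sigma(\mathbf{Y})=A\mathbf{Y},\qquad\tau(\mathbf{Y})=g_0\mathbf{Y},\]
where $\tau$ acts trivially on $K$ in cases S and M. They commute: in case Q because $\tau(A)=\gamma^{-1}A\gamma$, and otherwise because $g_0$ is central.

\emph{We claim that the only ideals of $S$ stable under $\sigma$ and $\tau$ are $0$ and $S$.} Let $\mathfrak{a}$ be such an ideal, and let $V\subset\cO(\cP)$ be a finite-dimensional subspace stable under left translations. The top exterior power of $\mathfrak{a}\cap(K\otimes V)$ is a line $Kv$ in $K\otimes\bigwedge^iV$, stable under $\sigma$ and $\tau$. If $\rho$ denotes the representation on $\bigwedge^iV$, stability under $\sigma$ says that $\rho(A)v=a\,\sigma(v)$ for some $a\in K$. By Lemma~\ref{rigid} we may take $v$ constant, and it is an eigenvector of $\rho(A_0)$ and $\rho(B)$. Stability under $\tau$ makes it an eigenvector of $\rho(g_0)$.

The stabilizer of $Cv$ in $\cP_C$ thus contains the values of $B$, and hence contains $\cN_C$. It also contains $g_0$ and the values of $A_0$. In case Q it then contains $hu$, and so $h$ and $u$. The stabilizer is therefore all of $\cP_C$. This means that $\mathfrak{a}\cap(K\otimes V)$ is spanned by a subrepresentation of $C\otimes V$. As $V$ was arbitrary, $\mathfrak{a}$ is generated by an ideal of $\cO(\cP_C)$ that is stable under all left translations. Such an ideal is zero or the unit ideal, which proves the claim.

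It remains to bring in $\delta$ and descend to $k$. In cases S and Q, put $k_1=K$, $\mathbf{X}=\mathbf{Y}$, and $A'=A$. This point is horizontal by construction. In case M, write $\mathbf{Y}=\omega(\xi)\mathbf{X}$, where $\mathbf{X}$ is the generic point of $\cG$. Then $S=K[\xi^{\pm1}]\otimes\cO_G$, with $\sigma(\xi)=q_1\xi$ and $\tau(\xi)=\zeta\xi$. Identify $\xi^d$ with $\eta$, and put $k_1=K(\xi)$, $\delta\xi=0$, and $A'=\omega(\xi)^{-1}gB\,\omega(\xi)$. For homogeneous $f$ we have $A'(f)=\xi^{\deg f}\cdot(gB)(f)$. Since $\delta$ has degree $d$ on $\cO_G$ and equals $\xi^d\partial$ on $C_0(x)$, the point $A'$ is horizontal.

In all cases $k_1/k$ is cyclic with group $\langle\tau\rangle$. The ring $S_1=k_1\otimes\cO_G$ is a localization of $S$, and
\[\sigma(\mathbf{X})=A'\mathbf{X},\qquad\tau(\mathbf{X})=\gamma^{-1}\mathbf{X}.\]
As $A'$ and $\gamma$ are horizontal, $\sigma$ and $\tau$ commute with $\delta$ on $S_1$. Let $R=S_1^\tau$. By Galois descent $k_1\otimes_kR=S_1$, so $R$ is $\sigma$-simple by the claim.

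Let $X$ be the matrix of $\mathbf{X}$. Choose a matrix $P$ with $\tau(P)=P\gamma$: take $P=1$ in case S, a constant conjugate of a diagonal matrix of powers of $z$ in case Q, and $P=\diag(\xi^{w_a})$ in case M. Then $Z=PX$ lies in $\GL_n(R)$, and $\sigma(Z)=\tilde AZ$ with $\tilde A=\sigma(P)A'P^{-1}$. We have $\tilde A\in\GL_n(C_0(x))$. This is clear in case S. In case Q it holds because $\tilde A\in\GL_n(C_0(z))$ is fixed by $\tau$. In case M, $\tilde A=\diag(q_1^{w_a})\,gB$.

Finally, $R=k\{Z,1/\det Z\}$, because this holds after tensoring with $k_1$. So $R$ is the $\sigma\delta$-Picard-Vessiot ring of $\sigma(Y)=\tilde AY$. For $c\in\GL_n(C)$, the substitution $Z\mapsto Zc$ defines an automorphism of $R$ exactly when $X\mapsto Xc$ preserves the ideal of $G$, that is, when $c\in G$.
\end{proof}

\section{Hypertranscendence}\label{hyp-sec}

Theorem~\ref{main} contains the solution of the classical inverse problem. It does so in a strong form: the system can be chosen so that all differential relations among its solutions follow from the algebraic ones. In case S, the equivalence of (1) and (2) below is the theorem of Feng \cite{Fe}.

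\begin{cor}\label{classical}
For a linear algebraic group $H\subset\GL_n(C_0)$ the following are equivalent.
\begin{enumerate}
\item $H$ is the $\sigma$-Galois group over $F$ of a system \eqref{sys} with $A\in\GL_n(C_0(x))$.
\item $H/H^0$ is cyclic in cases S and M, or abelian with at most two generators in case Q.
\item There is a system as in (1) whose $\sigma\delta$-Galois group over $k$ is $H(C)$.
\end{enumerate}
\end{cor}

\begin{proof}
The proof of Theorem~\ref{nec} shows that $\cP/\cP^0$ is as in (2), so (1) implies (2). If (2) holds, then $H(C)$ is admissible with $N=H^0(C)$; in case M take $d=1$ and all $w_a=0$. The system given by Theorem~\ref{main} has $\sigma$-Galois group $H(C)$ over $k$. In cases S and Q its group over $F$ is therefore $H$. In case M its matrix $gB$ lies in $H(F)$, so its group over $F$ can be no larger. This proves (3), which implies (1).
\end{proof}

The next result is the form that Theorem~\ref{ASthm} takes for an arbitrary Galois group. Its last assertion is close to results of \cite{ADH,Dr}.

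\begin{cor}\label{hyper}
Let $A\in\GL_n(C_0(x))$, and let $H$ and $G$ be the $\sigma$-Galois and $\sigma\delta$-Galois groups of \eqref{sys} over $k$. After conjugation, $G$ has a quasi-algebraic normal subgroup $N$ whose Zariski closure contains $H^{0,der}$. The differential transcendence degree of the $\sigma\delta$-Picard-Vessiot ring is the rank of $\Omega_N$. If it is zero, then $H^0$ is commutative and its unipotent radical has dimension at most one.
\end{cor}

\begin{proof}
By Theorem~\ref{nec}, $G^0/N$ is commutative, and $G^0$ is Zariski-dense in $H^0$. The differential transcendence degree equals the differential dimension of $G$ \cite[\S6]{HS}, which is that of $N$. If $N=1$, then $H$ is a quotient of $\cE_C$.
\end{proof}

One cannot assert that $G$ itself contains $H^{0,der}(C)$. The first prolongation of a system with $\sigma\delta$-Galois group $\mathrm{SL}_2(C)$ still has $G\simeq\mathrm{SL}_2(C)$, whereas $H$ is the perfect group $\mathrm{SL}_2\ltimes\mathfrak{sl}_2$.

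\begin{eg}
(1) The noncommutative unipotent group
\[\left\{\begin{pmatrix}1&a&b\\0&1&\delta a\\0&0&1\end{pmatrix}\ \middle|\ a,b\in C\right\}\]
is quasi-algebraic, and it occurs in all three cases. In case M, take $d=1$ and $w=(0,0,1)$.

(2) The group $\{(a,b)\in\Gm(C)\times\Ga(C)\mid\delta a/a=\delta b\}$ never occurs. It is commutative and not finite-dimensional, so if it were admissible it would receive a nontrivial homomorphism from $\Ga(C)$ or $\Gm(C)$. On $\Ga(C)$ we would have $a=1$ and $\delta b=0$, so $b=0$. On $\Gm(C)$ we would have $a=y^m$ and $b=Q(\delta)(\delta y/y)$ with $m=\delta\,Q(\delta)$ in $C[\delta]$, so $m=0$ and $Q=0$.

(3) In case Q, no Galois group has identity component $W\times\Gm(C_0)^r\times\Ga(C_0)$, because the scheme of an elementary group has unipotent radical of dimension at most one. This removes one of the possibilities left open for projectively integrable systems in \cite[Thm.~4.7(2)]{AS}.
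\end{eg}

\end{document}
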